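\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\uH}{\mathbf H}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lam}{\Lambda}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\pmn}{\par\medskip\noindent}
\newcommand{\psn}{\par\smallskip\noindent}

\title{A short proof of Anderson localization for two interacting particles
in a continuous alloy-type potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Boutet de Monvel, Chulaevsky, Stollmann
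and Suhov: at low energies, two particles in $\R^d$ with a short-range
interaction and an alloy-type random potential have pure point spectrum and
exponentially decaying eigenfunctions. The multi-scale analysis is replaced by
a quadratic recursion for a fractional moment whose order decreases slowly with
the scale. The random amplitudes need not be independent, and no result of
one-particle localization theory is assumed.
\end{abstract}

\section{Introduction. The two-particle model and the result}

{\bf 1A. The model.} We study the random Schr\"odinger operator
\begin{equation}\label{H}
\uH=-\tfrac12\Delta+U(x_1,x_2)+V(x_1;\omega)+V(x_2;\omega)
\end{equation}
in $L^2(\R^d\times\R^d)$, $d\ge1$. Here $U$ is a short-range interaction and $V$
is a random potential of alloy type. Boutet de Monvel, Chulaevsky, Stollmann and
Suhov \cite{BCSS09} established localization for $\uH$ near the bottom of the
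spectrum. The new proof given here rests on two observations.

\psn
$\bullet\quad$\textbf{First}, the order of a fractional moment may be allowed to
decrease with the scale. The Green function across a distance of about $2L$ is
bounded by a product $C\,DD'\|G\|$, where $D,D'$ are Green functions across a
distance $L$ in two separate boxes and $G$ is the full resolvent. Write
$[X]_p=(\E X^p)^{1/p}$. The Wegner estimate bounds $[\,\|G\|\,]_\beta$ by a power
of $L$, for a fixed $\beta>0$, and H\"older's inequality gives
\[
\big[\,DD'\|G\|\,\big]_{p'}\le [DD']_p\,\big[\,\|G\|\,\big]_\beta,
\qquad \frac1{p'}=\frac1p+\frac1\beta .
\]
Each doubling of the distance thus essentially squares the moment, while after
$k$ doublings its order is still about $\beta/k$. Exponential decay follows.

\psn
$\bullet\quad$\textbf{Second}, this recursion works equally well at complex
energies. The mean value inequality for subharmonic functions then gives
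exponential decay at all non-resonant real energies simultaneously.

\pmn
As a result, we need no singular boxes or clusters of them, no radial descent
and no induction on energy intervals. Nor do we need the volume-independent
a priori bound of the fractional moment method.

The proof in \cite{BCSS09} adapts the two-particle multi-scale analysis (MSA) of
\cite{CS09}. It takes the one-particle MSA, the Wegner bounds and the initial
scale estimate from other sources. The MSA was extended to $N$ particles in
\cite{BCSS10,CBS11}, and in bootstrap form in \cite{KN13}. The fractional moment
method of Aizenman and Warzel \cite{AW09} was carried to the continuum in
\cite{FW14}, for independent amplitudes with a bounded density. The simplest
continuum argument we know of is Chulaevsky's fixed-energy MSA \cite{C14a,C14b}.
Its passage to energy intervals requires bump functions with constant sum and
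more regular amplitudes than are allowed here. These later works also prove
dynamical localization, which we do not consider.

Several of our steps are borrowed. Expanding the resolvent from both ends goes
back to Spencer \cite{Sp88}. The closest precedent for our recursion is
\cite{AW09,FW14}, where clustered configurations are treated by a quadratic
inequality for moments of fixed order, and the other configurations by reduction
to fewer particles. The loss of order caused by H\"older's inequality is a known
obstacle, which \cite{AENSS06} avoids by resampling. Integration over the energy
is used to exploit fixed-energy bounds in \cite{MS85,ETV10,C12a}, and
subharmonicity in the energy appears in \cite{ASFH01}. The final Borel--Cantelli
argument follows \cite{DK89}. We have not found the two observations above in
the literature.

\pmn
\textit{\textbf{Plan of the paper.}}
\psn
$\triangleright\;$ \textbf{Sections 2 and 3} prove three standard tools: the
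geometric resolvent inequality, the Combes--Thomas bound and the Wegner bound.
\psn
$\triangleright\;$ \textbf{Section 4} reduces localization to a moment bound and
treats the initial scales.
\psn
$\triangleright\;$ \textbf{Sections 5 and 6} carry out the inductive step for two
kinds of pairs of configurations, and \textbf{Section 7} solves the resulting
recursion.
\psn
$\triangleright\;$ \textbf{Section 8} proves the reduction.

\pmn
{\bf 1B. Basic notation.} A configuration of $n\in\{1,2\}$ particles is a point
$x\in\R^{nd}$ with components $x_j\in\R^d$. We write $|x|$ for the max-norm and
$\Lam_L(u)=\{x:|x-u|<L\}$. For $u\in\Z^{nd}$, $\chi_u$ is the indicator of the
\emph{cell} $\Lam_1(u)$. A \emph{box} is a non-empty product of bounded open
intervals with integer endpoints, and its \emph{size} is the length of its
longest side. A \emph{unit cube} is a box of size $1$. The \emph{factors} of a
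box $B\subset\R^{nd}$ are its projections $B_j\subset\R^d$. The symbol
$\|\cdot\|$ denotes the $L^2$-norm or the operator norm. Constants $C$ may change
from line to line. They depend only on the model, unless a subscript indicates
otherwise.

\pmn
{\bf 1C. Assumptions on the potentials.} The measurable function $U$ satisfies
two conditions.

\psn
\textbf{(D)} \emph{Bounds:} $0\le U\le c$ for some $c<\infty$.
\psn
\textbf{(S)} \emph{Short range:} there are $r_0\ge0$ and bounded real measurable
functions $W_1,W_2$ such that $U(x_1,x_2)=W_1(x_1)+W_2(x_2)$ whenever
$|x_1-x_2|>r_0$.

\pmn
\textbf{Remark.} Condition (S) with $W_1=W_2=0$ is the short-range assumption of
\cite{BCSS09}. It is not written into the displayed condition (D) there. It is
stated in words, in the abstract and after Theorem 1.1, and it is used from
Lemma 3.1 of that paper onwards. We therefore count it among the hypotheses of
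the theorem, and claim nothing for a $U$ that satisfies (D) alone. The functions
$W_j$ accommodate the deterministic external potential which \cite{BCSS09} allows
$U$ to contain.

\pmn
The random potential is $V(x;\omega)=\sum_{s\in\Z^d}V_s(\omega)\varphi_s(x-s)$,
under the same conditions as in \cite{BCSS09}.

\psn
\textbf{(E1)} \emph{Amplitudes:} $0\le V_s\le M<\infty$ for all $s$.
\psn
\textbf{(E2)} \emph{Bumps:} $\varphi_s\ge0$, the sum $\sum_s\varphi_s(x-s)$ is
bounded in $x$, and $\varphi_s(y)=0$ for $|y|>R$. We take $R$ to be a positive
integer.
\psn
\textbf{(E3)} \emph{Covering:} $\sum_{s\in\Lam_L(u)\cap\Z^d}\varphi_s(x-s)\ge1$
for all $L\ge1$, $u\in\R^d$ and $x\in\Lam_L(u)$.
\psn
\textbf{(E4)} \emph{Conditional H\"older continuity:} there is $b>0$ such that,
for each $s$, the conditional law of $V_s$ given $(V_t)_{t\ne s}$ almost surely
gives mass at most $\eps^b$ to every interval of length $\eps$. (Necessarily
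$b\le1$.)

\pmn
We use (E3) only with $L=1$ and $u$ the center of a unit cube $q\subset\R^d$. It
then says that the bumps at the $2^d$ vertices of $q$ add up to at least $1$ on
$q$.

\pmn
{\bf 1D. Main result.} The following is Theorem 1.1 of \cite{BCSS09}.

\begin{Thm}\label{ThmMain}
Assume {\rm(D)}, {\rm(S)} and {\rm(E1)--(E4)}. Then $\uH$ is essentially
self-adjoint on $C^2_c(\R^{2d})$, and its closure is positive definite. Let
$E_0^*$ be the bottom of the spectrum of $-\frac12\Delta+U$. There are non-random
$E_1^*>E_0^*$ and $m>0$ such that, almost surely, the spectrum of $\uH$ in
$[E_0^*,E_1^*]$ is pure point, and every eigenfunction $\Psi$ with eigenvalue in
this interval satisfies
\begin{equation}\label{decay}
\|\chi_u\Psi\|\le C_{\Psi,\omega}\,e^{-m|u|},\qquad u\in\Z^{2d}.
\end{equation}
\end{Thm}

The first assertion holds because the potential in \eqref{H} is bounded and
non-negative. For the rest we quote two classical facts, neither of which
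involves randomness.

\psn
\emph{Harnack's inequality} \cite[Theorem 8.20]{GT01}. Let $f\ge0$ be a weak
solution of $\Delta f=wf$ in a ball of radius $4r$, with $|w|\le w_0$. On the
concentric ball of radius $r$, $\sup f$ is at most $\inf f$ times a constant that
depends only on $r$, $w_0$ and the dimension.

\psn
\emph{Generalized eigenfunctions} \cite[Section C.5]{Si82}. Let $H$ be a
Schr\"odinger operator with bounded potential. For every $E$ outside a Borel set
whose spectral projection vanishes, the equation $H\Psi=E\Psi$ has a non-zero
solution $\Psi\in H^1_{\rm loc}$ such that $\|\chi_u\Psi\|$ is polynomially
bounded in $u$.

\pmn
We treat three operators together. The letter $H$ stands either for $\uH$, in
which case $n=2$, or for one of
\[
h_j=-\tfrac12\Delta+W_j+V \quad\text{in } L^2(\R^d),\qquad j=1,2,
\]
in which case $n=1$. For a box $B\subset\R^{nd}$, let $H_B$ be the Dirichlet
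restriction of $H$, and let $G_B(z)=(H_B-z)^{-1}$, extended by zero outside $B$.

Let $\lambda(B)$ be the lowest eigenvalue of $H_B$ when $V$ is replaced by $0$.
This non-random number can only increase when $B$ shrinks. We have
$H_B\ge\lambda(B)$, and $\lambda(B)\ge E_0^*$ if $n=2$. Since every box contains
a unit cube, we can fix $E_+$ with $\lambda(B)+2\le E_+$ for all boxes and all
three operators. \emph{All energies $z\in\mathbb C$ below satisfy
$\Re z\le E_+$.} Finally, let $E_1(B)\le E_2(B)\le\dots$ be the eigenvalues of
$H_B$. Comparison with the Dirichlet Laplacian shows that, for $B$ of size at
most $\ell$,
\begin{equation}\label{weyl}
E_i(B)>E_++1\qquad\text{whenever } i>C\ell^{2d}.
\end{equation}

\section{Resolvent inequalities}

Let $Q=\Lam_L(u)$ with $u\in\Z^{nd}$ and $L\in\mathbb N$, and put
$Q^{out}=Q\setminus\Lam_{L-1}(u)$. Let $B$ be a box meeting $Q$, or the whole
space, and let $z\notin\sigma(H_{B\cap Q})$. For a lattice point $x$ with
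$|x-u|\le L-2$, set
\begin{equation}\label{defD}
D(x,Q):=\|\chi_xG_{B\cap Q}(z)\one_{Q^{out}}\|
\;\le\sum_{v\in\Z^{nd}:\,|v-u|=L}\|\chi_xG_{B\cap Q}(z)\chi_v\| .
\end{equation}

\begin{Lem}[Geometric resolvent inequality, cf.\ \cite{St01}]\label{LemGRI}
Let $\psi\in H^1_0(B)$, or $\psi\in H^1_{\rm loc}$ if $B$ is the whole space. If
$H\psi=z\psi$ in $B\cap Q$, then
\begin{equation}\label{EDI}
\|\chi_x\psi\|\le C\,D(x,Q)\,\|\one_Q\psi\| .
\end{equation}
In particular, if $B$ is a box, $z\notin\sigma(H_B)$ and the measurable set $Y$
is disjoint from $Q$, then
\begin{equation}\label{GRI}
\|\chi_xG_B(z)\one_Y\|\le C\,D(x,Q)\,\|\one_QG_B(z)\one_Y\| .
\end{equation}
\end{Lem}

\begin{proof}
Take cutoffs $\theta,\tilde\theta\in C_c^\infty(Q)$, with derivatives up to order
two bounded by $C$, such that $\theta=1$ on $\Lam_{L-1}(u)$ and $\tilde\theta=1$
on the support of $\theta$. Testing the equation against $\tilde\theta^2\psi$ and
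taking real parts gives $\|\tilde\theta\nabla\psi\|\le C\|\one_Q\psi\|$. Now
$\theta\psi\in H^1_0(B\cap Q)$, and in $B\cap Q$
\[
(H-z)(\theta\psi)=f:=-\nabla\theta\cdot\nabla\psi-\tfrac12\psi\,\Delta\theta .
\]
The function $f$ vanishes outside $Q^{out}$, and $\|f\|\le C\|\one_Q\psi\|$.
Since $\chi_x\psi=\chi_xG_{B\cap Q}(z)f$, we get \eqref{EDI}. Taking
$\psi=G_B(z)\one_Yg$ with arbitrary $g\in L^2$ gives \eqref{GRI}.
\end{proof}

Since $H_B$ commutes with complex conjugation, for any measurable $Y,Y'$ we have
\begin{equation}\label{sym}
\|\one_YG_B(z)\one_{Y'}\|=\|\one_{Y'}G_B(z)\one_Y\| .
\end{equation}

\begin{Lem}[Combes--Thomas bound, cf.\ \cite{CT73}]\label{LemCT}
If $B$ is a box and $H_B\ge\Re z+\gamma$ with $\gamma>0$, then
$\|\chi_xG_B(z)\chi_y\|\le 2\gamma^{-1}e^{-\sqrt\gamma\,(|x-y|-2)}$.
\end{Lem}

\begin{proof}
Let $g$ be $\pm\sqrt\gamma$ times a coordinate function, chosen so that
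$g(x)-g(y)=\sqrt\gamma\,|x-y|$. For $\psi=G_B(z)f$, integration by parts gives
\[
\Re\langle e^g\psi,e^gf\rangle
=\big\langle e^g\psi,\,(H_B-\Re z-\tfrac\gamma2)\,e^g\psi\big\rangle
\ge\tfrac\gamma2\|e^g\psi\|^2 .
\]
Hence $\|e^gG_B(z)e^{-g}\|\le2/\gamma$, which implies the claim.
\end{proof}

\section{Conditioning and the Wegner bound}

Let $S(B)$ be the set of sites $s\in\Z^d$ within distance $R$ of some point of a
factor of $B$. The operator $H_B$ depends only on the amplitudes at these sites.
The following notion takes the place of independence.

\begin{Def}
Let $S\subset\Z^d$ be finite. A law for $(V_s)_{s\in S}\in[0,M]^S$ is
\emph{regular} if the conditional law of each coordinate, given all the others,
almost surely gives mass at most $\eps^b$ to every interval of length $\eps$.
\end{Def}

By averaging, the finite marginals of our random field are regular, and so are
the marginals of any regular law. If we condition a regular law on some
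coordinates, the law of the remaining ones is almost surely regular, because
conditioning in two stages is the same as conditioning at once. All estimates for
a box $B$ will be uniform over regular laws on $S(B)$. \emph{They therefore
remain valid conditionally on any amplitudes outside $S(B)$.}

The next proof is Stollmann's monotonicity argument \cite{St00}; see
\cite{BCSS08} for two particles.

\begin{Lem}[Wegner bound]\label{LemW}
Let $B$ have size at most $\ell$, and let $T$ be the set of lattice points in the
closure of one factor of $B$. For $E\le E_+$ and $0<\eps\le1$,
\begin{equation}\label{W}
\P\big\{\dist(E,\sigma(H_B))<\eps\ \big|\ V_s,\ s\notin T\big\}
\le C\ell^{3d}\eps^b .
\end{equation}
Consequently, for each $z$ the resolvent $G_B(z)$ exists almost surely, and
\begin{equation}\label{Wmom}
\E\,\|G_B(z)\|^\beta\le C\ell^{3d},\qquad\text{where }\beta:=b/2 .
\end{equation}
\end{Lem}

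\begin{proof}
Each eigenvalue $E_i(B)$ is non-decreasing in each amplitude. By (E3), it grows
by at least $2\eps$ when all $V_s$, $s\in T$, are raised by $2\eps$. Raise them
one at a time, in a fixed order. If $|E_i(B)-E|<\eps$ at the start, then at some
step $s$ the eigenvalue passes from below $E+\eps$ to at least $E+\eps$. With the
other amplitudes fixed, this event has the form $f(V_s)<E+\eps\le f(V_s+2\eps)$
for a non-decreasing $f$. It confines $V_s$ to an interval of length $2\eps$, so
its conditional probability is at most $(2\eps)^b$. Summing over $s\in T$ and
over the $C\ell^{2d}$ indices $i$ left by \eqref{weyl} gives \eqref{W}.

Since $\|G_B(z)\|\le1/\dist(\Re z,\sigma(H_B))$, we obtain
$\P\{\|G_B(z)\|^\beta>t\}\le C\ell^{3d}t^{-2}$ for $t\ge1$. Integration in $t$
gives \eqref{Wmom}.
\end{proof}

\section{Reduction of localization to a moment bound}

An integer $L_0\ge2R+r_0+4$ will be chosen in Section \ref{SecEnd}. The constants
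$C$ do not depend on it. Put
\begin{equation}\label{scales}
L_{k+1}=2L_k+2R,\qquad p_k=\frac{\beta}{k+2},\qquad \eta=L_0^{-3/2}.
\end{equation}
Then $2^kL_0\le L_k\le2^{k+1}L_0$. For $X\ge0$, the quantity
$[X]_p=(\E X^p)^{1/p}$ is non-decreasing in $p$. Subadditivity of
$t\mapsto t^{p_k}$ and H\"older's inequality give, respectively,
\begin{align}
[X_1+\dots+X_N]_{p_k}&\le N^{1/p_k}\max_i\,[X_i]_{p_k},\label{sum}\\
[XX']_{p_{k+1}}&\le[X]_{p_k}\,[X']_\beta .\label{holder}
\end{align}

\begin{Def}
Points $x,y\in\Z^{nd}$ are \emph{$L$-distant} if $|x-y|\ge L/2$ and
$|x_i-y_j|\ge L$ for some $i,j$. (For $n=1$ this just means $|x-y|\ge L$.) Set
\[
a_k^{(n)}=\sup\ \big[\,\|\chi_xG_B(z)\chi_y\|\,\big]_{p_k}.
\]
The supremum is over boxes $B\subset\R^{nd}$ of size at most $2L_k$,
$L_k$-distant pairs $x,y$, complex $z$ with $\Re z\le\lambda(B)+\eta$, and regular
laws on $S(B)$. For $n=1$ it is also over $H\in\{h_1,h_2\}$.
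\end{Def}

The norm vanishes unless $x,y\in\overline B$, so we assume this when estimating
it.

\begin{Thm}\label{ThmReduct}
Suppose that, for some $L_0$ and some $\kappa>0$,
\begin{equation}\label{goal}
a_k^{(2)}\le e^{-\kappa L_k}\qquad\text{for all }k\ge0 .
\end{equation}
Then Theorem \ref{ThmMain} holds with $E_1^*=E_0^*+\eta/2$ and $m=\kappa/48$.
\end{Thm}

The proof is in Section \ref{SecApp}. We establish \eqref{goal} by induction,
starting from an estimate of Lifshitz-tail type.

\begin{Lem}[Initial scales]\label{LemInit}
For every $K>0$ and all sufficiently large $L_0$, we have $a_k^{(n)}\le L_0^{-K}$
for $0\le k\le3$ and $n=1,2$.
\end{Lem}

\begin{proof}
Take $B,x,y,z$ as in the definition. The box $B$ has size at most $32L_0$. It has
a side of length at least $L_0/2$, in a direction that belongs to particle $j$,
say. Fix an integer $J$ and let $L_0\ge4J$. A \emph{row} consists of $2J$
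consecutive unit cubes of $B$ in that direction. Every unit cube of $B$ lies in
at least one row and in at most $2J$ rows.

Call a unit cube $q$ \emph{high} if $V_s\ge1/L_0$ at all vertices $s$ of its
factor $q_j$. By (E3), the random potential is at least $1/L_0$ on a high cube.
Each row contains $J$ cubes whose factors $q_j$ have disjoint vertex sets. By
successive conditioning, the row has no high cube with probability at most
$(2^dL_0^{-b})^J$. So the event $\mathcal E$ that every row contains a high cube
satisfies $\P(\mathcal E^c)\le C_JL_0^{2d-bJ}$.

Assume $\mathcal E$, and let $f\ge0$ be the normalized ground state of $H_B$. Its
eigenvalue is bounded in modulus by $C$, so $\|\nabla f\|\le C$ and $\Delta f=wf$
with $|w|\le C$. Let $B'$ be the set of points of $B$ at distance more than $\rho$
from $\partial B$. The one-dimensional Poincar\'e inequality at each face gives
$\int_{B\setminus B'}f^2\le C\rho^2$. We fix $\rho<1/4$, depending only on the
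model, so that $\int_{B'}f^2\ge1/2$.

For each row $P$, Harnack's inequality along a chain of balls gives
$\sup_{P\cap B'}f\le C_J\inf_{P\cap B'}f$. A high cube $q\subset P$ meets $B'$ in
volume at least $4^{-d}$, so $\int_{P\cap B'}f^2\le C_J\int_qf^2$. Summing over
the rows, we see that the integral of $f^2$ over the high cubes is at least some
$c_J>0$. Therefore, for large $L_0$,
\[
\inf\sigma(H_B)=\langle f,H_Bf\rangle\ge\lambda(B)+c_J/L_0
\ge\lambda(B)+2\eta\ge\Re z+\eta .
\]
For large $L_0$, Lemma \ref{LemCT} with $\gamma=\eta$ now gives
$\|\chi_xG_B(z)\chi_y\|\le\exp(-L_0^{1/5})$ on $\mathcal E$. On $\mathcal E^c$ we
use the Cauchy--Schwarz inequality and \eqref{Wmom}. Altogether,
\[
\E\,\|\chi_xG_B(z)\chi_y\|^{\beta/2}
\le\exp\big(-\tfrac\beta2L_0^{1/5}\big)+C_JL_0^{(5d-bJ)/2}.
\]
Since $p_k\le\beta/2$, it suffices to choose $J$ with $bJ>5d+\beta K$ and then
take $L_0$ large.
\end{proof}

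For the inductive step, fix $k\ge3$ and take $B,x,y,z$ and a law as in the
definition of $a^{(n)}_{k+1}$. Call $x$ \emph{split} if $n=2$ and
$|x_1-x_2|>L_k/2$, and \emph{clustered} otherwise; likewise for $y$. There are
two cases.
\psn
\textbf{(I)} At least one of $x,y$ is split.
\psn
\textbf{(II)} Both are clustered. For $n=1$ this is the only case.
\psn
In the next two sections, $X\lesssim X'$ means $X\le L_0^{Ck^2}X'$. Because
$L_{k+1}\le L_0^{k+3}$ and $1/p_k\le Ck$, this notation absorbs the factor
$N^{1/p_k}$ in \eqref{sum} whenever $N\le CL_k^{2d}$. By \eqref{Wmom}, we also
have $[\,\|G_B(z)\|\,]_\beta\lesssim1$.

\section{Pairs with a split configuration}

Near a split configuration the variables separate, as in \cite{CS09,BCSS09}.
Since the energy is fixed (cf.\ \cite{C12b}), we can simply condition on the
potential felt by one particle.

\begin{Lem}\label{LemI}
In case {\rm(I)},
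$\ \big[\,\|\chi_xG_B(z)\chi_y\|\,\big]_{p_{k+1}}
\lesssim\max\{a^{(1)}_{k-3},\,e^{-L_{k-3}}\}$.
\end{Lem}

\begin{proof}
By \eqref{sym} we may assume that $x$ is split. Put $\ell=L_{k-3}\le L_k/8$ and
$Q=\Lam_\ell(x)$. Since $|x-y|\ge L_{k+1}/2\ge\ell+1$, the cell at $y$ misses $Q$,
and \eqref{GRI} gives
\begin{equation}\label{oneside}
\|\chi_xG_B(z)\chi_y\|\le C\,D(x,Q)\,\|G_B(z)\| .
\end{equation}
Write $B\cap Q=B'\times B''$. The two factors are at distance more than
$2\ell>r_0+2R$. Hence $S(B')$ and $S(B'')$ are disjoint, and by (S)
\[
H_{B\cap Q}=(h_1)_{B'}\otimes1+1\otimes(h_2)_{B''},\qquad
\lambda(B\cap Q)=\lambda(B')+\lambda(B'').
\]
Here and below, quantities attached to $B'$ refer to $h_1$, and those attached to
$B''$ refer to $h_2$.

Consider a term $v$ of the sum \eqref{defD}. We may suppose that
$|v_1-x_1|=\ell$, the other case being symmetric. In an eigenbasis of
$(h_2)_{B''}$, the resolvent $G_{B\cap Q}(z)$ is the orthogonal sum of the
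operators $G_{B'}(z_i)$, where $z_i=z-E_i(B'')$. Dropping the cutoffs in the
second variable, we get
\[
\|\chi_xG_{B\cap Q}(z)\chi_v\|\le\sup_i\|\chi_{x_1}G_{B'}(z_i)\chi_{v_1}\| .
\]
From $\Re z\le\lambda(B)+\eta\le\lambda(B\cap Q)+\eta$ we obtain
\[
\Re z_i\le\lambda(B')+\eta-\big(E_i(B'')-\lambda(B'')\big)\le\lambda(B')+\eta .
\]
Conditioning on the amplitudes in $S(B'')$ fixes all $z_i$ and leaves a regular
law on $S(B')$. Since $p_k\le p_{k-3}$, it follows that
$[\,\|\chi_{x_1}G_{B'}(z_i)\chi_{v_1}\|\,]_{p_k}\le a^{(1)}_{k-3}$ for every $i$.

For $i>C\ell^{2d}$, \eqref{weyl} gives $\Re z_i\le\lambda(B')-1$. By Lemma
\ref{LemCT}, the supremum over these $i$ is at most $2e^{2-\ell}$. Applying
\eqref{sum} to the remaining $i$, and then to the sum over $v$, we find
$[D(x,Q)]_{p_k}\lesssim\max\{a^{(1)}_{k-3},e^{-\ell}\}$. Now apply \eqref{holder}
to \eqref{oneside}.
\end{proof}

\section{Pairs of clustered configurations}

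\begin{Lem}\label{LemII}
In case {\rm(II)},
$\ \big[\,\|\chi_xG_B(z)\chi_y\|\,\big]_{p_{k+1}}\lesssim\big(a^{(n)}_k\big)^2$.
\end{Lem}

\begin{proof}
Choose $i,j$ with $|x_i-y_j|\ge L_{k+1}=2L_k+2R$, and consider the cubes
\[
Q=\Lam_{L_k}(x_i)^n,\qquad Q'=\Lam_{L_k}(y_j)^n .
\]
They are disjoint, and so are the sets $S(B\cap Q)$ and $S(B\cap Q')$. Being
clustered, $x$ and $y$ lie within $L_k/2\le L_k-2$ of the respective centers. Put
$D=D(x,Q)$ and $D'=D(y,Q')$. Using \eqref{GRI}, then \eqref{sym}, then
\eqref{GRI} again, we get
\begin{equation}\label{twoside}
\|\chi_xG_B(z)\chi_y\|\le C\,D\,\|\chi_yG_B(z)\one_Q\|\le C\,DD'\,\|G_B(z)\| .
\end{equation}
Every lattice point $v\in\partial Q$ satisfies $|v-x|\ge L_k/2$, and
$|v_l-x_i|=L_k$ for some $l$. So $x$ and $v$ are $L_k$-distant. Moreover,
$B\cap Q$ has size at most $2L_k$, and $\Re z\le\lambda(B\cap Q)+\eta$. Thus
\eqref{defD} and \eqref{sum} give $[D]_{p_k}\lesssim a_k^{(n)}$.

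The same bound holds for $D'$, even conditionally on the amplitudes in
$S(B\cap Q)$, which determine $D$. Hence $[DD']_{p_k}\lesssim(a_k^{(n)})^2$. Now
apply \eqref{holder} to \eqref{twoside}.
\end{proof}

\section{End of the induction}\label{SecEnd}

By Lemmas \ref{LemI} and \ref{LemII}, there is $A>0$, independent of $L_0$, such
that for all $k\ge3$
\begin{equation}\label{rec}
a^{(1)}_{k+1}\le L_0^{Ak^2}\big(a_k^{(1)}\big)^2,\qquad
a^{(2)}_{k+1}\le L_0^{Ak^2}
\max\Big\{\big(a_k^{(2)}\big)^2,\ a^{(1)}_{k-3},\ e^{-L_{k-3}}\Big\}.
\end{equation}
Put $t_k=A(k+2)^2$, so that $2t_k\ge t_{k+1}+Ak^2$ for $k\ge3$. Choose $N\ge1$
such that
\begin{equation}\label{choiceN}
N2^{k-3}\ge2^{k+1}+t_{k+1}+Ak^2\qquad\text{for all }k\ge3 .
\end{equation}
Then choose $L_0$ so large that $L_0\ge N\ln L_0$ and Lemma \ref{LemInit} holds
with $K=8N+t_3$. We claim that for all $k\ge0$
\[
a_k^{(1)}\le L_0^{-N2^k-t_k},\qquad a_k^{(2)}\le L_0^{-2^k-t_k}.
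\]
For $k\le3$ this follows from Lemma \ref{LemInit}. In the step from $k$ to $k+1$,
the squared terms in \eqref{rec} obey the required bounds because
$2t_k\ge t_{k+1}+Ak^2$. The other two terms in the maximum are at most
$L_0^{-N2^{k-3}}$, which suffices by \eqref{choiceN}. This proves the claim.

Since $2^k\ge L_k/(2L_0)$, the bound \eqref{goal} holds with
$\kappa=(\ln L_0)/(2L_0)$. Together with Theorem \ref{ThmReduct}, this proves
Theorem \ref{ThmMain}.

\section{Appendix. Proof of Theorem \ref{ThmReduct}}\label{SecApp}

Here $H=\uH$. Let $I=[E_0^*,E_0^*+\eta/2]$ and
$\mathbb D=\{z\in\mathbb C:|z-E_0^*|<\eta\}$. At scale $k$ write $L=L_k$, $p=p_k$
and $\delta=e^{-\sqrt L}$. We consider only $k$ so large that $\delta<\eta/2$. For
$u\in\Z^{2d}$, put
\[
Q_u=\Lam_L(u),\qquad F_u(z)=\|\chi_uG_{Q_u}(z)\one_{Q_u^{out}}\| .
\]
Call $u$ \emph{$E$-resonant} if $\dist(E,\sigma(H_{Q_u}))<\delta$.

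\pmn
\emph{Step 1: decay at all non-resonant energies.} Let $E\in I$, and suppose that
$u$ is not $E$-resonant. Then $G_{Q_u}(z)$ is holomorphic in the disc
$|z-E|<\delta$, which lies in $\mathbb D$. For unit vectors $f,g$, the function
$|\langle f,\chi_uG_{Q_u}(z)\one_{Q_u^{out}}g\rangle|^p$ is subharmonic in this
disc. Applying the mean value inequality and taking the supremum over $f,g$, we
get
\[
F_u(E)^p\le Z_u:=\frac1{\pi\delta^2}\int_{\mathbb D}F_u(z)^p\,d^2z .
\]
The random variable $Z_u$ does not depend on $E$. Every $z\in\mathbb D$ satisfies
$\Re z\le\lambda(Q_u)+\eta$, and $u$ is $L$-distant from every lattice point of
$\partial Q_u$. So \eqref{defD}, \eqref{sum} and \eqref{goal} give
$\E Z_u\le C\delta^{-2}L^{2d}e^{-\kappa pL}$. By Markov's inequality,
\begin{equation}\label{P1}
\P\big\{Z_u>e^{-\kappa pL/2}\big\}
\le CL^{2d}\exp\big(2\sqrt L-\kappa pL/2\big).
\end{equation}

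\pmn
\emph{Step 2: no double resonances.} Let $|w|\le L$ and $|u|\ge L_{k+2}=4L+6R$.
The closure of some factor of $Q_u$ then misses $S(Q_w)$. Condition on the
amplitudes outside this closure, which fixes $H_{Q_w}$. Apply \eqref{W} to $Q_u$,
with $\eps=2\delta$, at each of the at most $CL^{2d}$ eigenvalues of $H_{Q_w}$
below $E_+$. This gives
\begin{equation}\label{P2}
\P\{\exists\,E\in I:\ w\text{ and }u\text{ are both $E$-resonant}\}
\le CL^{5d}e^{-b\sqrt L}.
\end{equation}

\pmn
\emph{Step 3: eigenfunctions.} We have $L_{k+3}\le16L_k$, and $p_kL_k$ is of order
$L_k/\ln L_k$ as $k\to\infty$. The right-hand sides of \eqref{P1} and \eqref{P2}
thus remain summable in $k$ after multiplication by any power of $L_k$. By the
Borel--Cantelli lemma, almost surely the following hold for all large $k$ and all
$E\in I$.
\psn
(a) If $|u|<L_{k+3}$ and $u$ is not $E$-resonant, then
$F_u(E)\le e^{-\kappa L_k/2}$.
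\psn
(b) If $|w|\le L_k$ and $L_{k+2}\le|u|<L_{k+3}$, then $w$ and $u$ are not both
$E$-resonant.

\psn
Fix such an $\omega$. Let $E\in I$, and let $\Psi\ne0$ be a solution of
$\uH\Psi=E\Psi$ with $\|\chi_u\Psi\|$ polynomially bounded. By \eqref{EDI} and
(a), for all large $k$,
\begin{equation}\label{small}
\|\chi_u\Psi\|\le Ce^{-\kappa L_k/2}\|\one_{Q_u}\Psi\|\le e^{-\kappa L_k/3}
\quad\text{if }|u|<L_{k+3}\text{ and $u$ is not $E$-resonant.}
\end{equation}
Choose $w$ with $\chi_w\Psi\ne0$. By \eqref{small}, $w$ is $E$-resonant at every
sufficiently large scale. At these scales, (b) shows that no $u$ with
$L_{k+2}\le|u|<L_{k+3}$ is $E$-resonant. For such $u$, \eqref{small} gives
\[
\|\chi_u\Psi\|\le e^{-\kappa L_k/3}\le e^{-\kappa|u|/48}.
\]
These annuli cover all but finitely many lattice points. Hence $\Psi$ satisfies
\eqref{decay} with $m=\kappa/48$. This applies in particular to every
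$L^2$-eigenfunction with eigenvalue in $I$.

It also shows that every polynomially bounded solution with $E\in I$ belongs to
$L^2$. By the theorem on generalized eigenfunctions, the spectral measure of $\uH$
on $I$ is therefore carried by the set of eigenvalues, which is countable. So the
spectrum in $I$ is pure point. \qed

\end{document}
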